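\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\title{The Decidability Frontier of Communicating Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
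Reachability is undecidable for processes that use stacks and reliable FIFO channels, so it is studied on restricted classes of behaviors. Bounded tree-width is the standard explanation of why such a restriction works. We first show that it is necessary: over any fixed architecture, state reachability is undecidable on \emph{every} class of behaviors of unbounded tree-width. We then prove a B\"uchi theorem for the other side: every MSO-definable set of behaviors of bounded tree-width is the language of a communicating pushdown system. Hence, on any class of behaviors, reachability is decidable if and only if MSO satisfiability is. For MSO-definable classes, this happens exactly when the tree-width is bounded.
\end{abstract}

\maketitle

\section*{Introduction}

A distributed program whose components call procedures and exchange messages is naturally modeled by finite automata that operate on stacks and queues. Two stacks, or a cycle of queues~\cite{BZ}, make this model Turing-complete. Automatic analysis therefore explores only some of the executions, and much work has gone into choosing them well. One can bound the number of contexts~\cite{QR,LMP08} or of phases~\cite{LMP07}, ask for a schedule with bounded channels~\cite{GKM}, or restrict the topology.

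We start from the work of Heu\ss ner, Leroux, Muscholl and Sutre~\cite{HLMS}. They consider eager runs, together with constraints that tie communication to an empty stack, and they determine which restrictions of this form have a decidable reachability problem. The question behind that classification, and behind the other results above, is the general one: \emph{which restrictions on executions make reachability decidable?}

A sufficient condition is known. The \emph{behavior} of an execution is the graph that links consecutive events of a process, and links each write to the matching read. Madhusudan and Parlato~\cite{MP} showed that many known restrictions define MSO-definable classes of behaviors of bounded tree-width. On such classes even the satisfiability of monadic second-order logic (MSO) is decidable. Conversely, by Seese's theorem~\cite{Seese}, decidability of MSO forces bounded tree-width. This does not settle the question for reachability. Seese's argument uses the logic to recognize a grid inside the graph. A system only checks finite labels between neighboring events, and has no evident way to tell whether two long paths end at the same event. So there could have been restrictions beyond bounded tree-width that are good enough for reachability.

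We show in Section~\ref{sec:main} that there are none. From a counter machine we build a system that accepts nothing if the machine does not halt, and accepts \emph{every} behavior of sufficiently large tree-width if it does. This single reduction works for all classes of unbounded tree-width, with no definability or closure assumption.

In Sections~\ref{sec:wires} and~\ref{sec:buchi} we turn to bounded tree-width, and show that systems are then as expressive as MSO. In particular they can be complemented on behaviors of tree-width at most $k$, and one system accepts exactly these behaviors. The main step is a finite-state certificate that many long walks all return to their starting points. The two results together show that no restriction separates the decidability of reachability from that of MSO.

\medskip
\noindent{\it Related work.\ }
The tree-width method has been developed further through split-width~\cite{CGN,AGN}; see~\cite{BG} for an introduction and for the model that we use. Undecidability of reachability has been proved for one restriction at a time, as in~\cite{LMP08,HLMS}. For weakly synchronous systems, \cite{DFLN} proves unbounded tree-width and undecidability by two separate constructions.

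B\"uchi theorems are known for particular classes of bounded tree-width, including universally and existentially bounded channels~\cite{HMNST,GKM} and stacks with bounded phases or scopes~\cite{LMP07,LNP}. Each has its own proof. Systems that enforce a given restriction are studied in~\cite{AGNc}. On unrestricted behaviors, systems are not closed under complement and are strictly weaker than MSO~\cite{BL,Bollig}. To our knowledge, neither of our two theorems was known for general classes.

We use two ideas from graph theory. Lemma~\ref{lem:pillars} adapts the pillar argument of Davies and McCarty for circle graphs~\cite{DM}. Lemma~\ref{lem:tree} rests on two lemmas of Boja\'nczyk and Pilipczuk~\cite{BP}. Cook, Kim and Masa\v{r}\'ik~\cite{CKM} combine the same two lemmas in a similar way, to certify MSO properties of graphs of bounded tree-width with labels of logarithmic size. Our labels must have constant size, so they cannot contain vertex identifiers.

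\section{Communicating Pushdown Systems}\label{sec:model}

\subsection{Systems and Behaviors}

An \emph{architecture} consists of a finite set $P$ of processes and a finite set of \emph{stores}. Each store is a queue or a stack, and has a writer and a reader in $P$. For a stack these two processes coincide. We fix an architecture and a finite alphabet $\Sigma$ throughout.

\begin{definition}
A \emph{system} $\Ss$ consists of a finite set of messages, a finite automaton for each process, and a set $F$ of global control states. Each transition of a process $p$ carries a letter of $\Sigma$ and an operation. The operation is local, or a write $d!m$ to a store with writer $p$, or a read $d?m$ from a store with reader $p$.
\end{definition}

Runs start in the initial control states with empty stores, and follow the usual FIFO and LIFO semantics. A run is \emph{accepting} if it ends in $F$, whatever the stores contain. The model of~\cite{HLMS} has one stack per process; its empty-stack tests can be simulated by marking the bottom symbol.

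The \emph{behavior} of a non-empty run is a directed graph whose vertices, called \emph{events}, are the moves of the run. An event is labeled by its process, its letter, and its operation without the message. There is an edge from each event to the next event of the same process, and an edge from each write to the read that consumes it, if there is one. We write $L(\Ss)$ for the set of behaviors of accepting runs. MSO formulas speak about these labels and edges. The set $L(\Ss)$ is effectively MSO-definable, since a formula can guess a transition for each event.

A \emph{class} $\Cc$ is any set of behaviors. \emph{State reachability over $\Cc$} asks whether a given system satisfies $L(\Ss)\cap\Cc\neq\emptyset$. \emph{MSO satisfiability over $\Cc$} asks whether a given sentence has a model in $\Cc$. For example, reachability by eager runs~\cite{HLMS} is state reachability over the class of behaviors of eager runs.

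\subsection{Tree-Width}

Tree-width, written $\tw$, and connectivity always refer to the underlying undirected graph. We use three standard facts.

\begin{enumerate}[(T1)]
\item Let $I_1,\dots,I_q$ be disjoint connected sets of vertices of $G$. Let $Z_1,\dots,Z_q$ be connected sets that meet every $I_i$, and suppose that each vertex lies in at most $c$ of the $Z_j$. Then $\tw(G)\ge q/c-1$. Indeed, the connected sets $I_i\cup Z_j$ intersect pairwise, so some bag meets them all. That bag meets every $I_i$ or every $Z_j$.
\item A set $X$ is \emph{well-linked} if any two disjoint subsets of $X$ of the same size $s$ are joined by $s$ vertex-disjoint paths. For every $N$, each graph of sufficiently large tree-width has a well-linked set of size $N$~\cite{Reed}.
\item For each $k$, having tree-width at most $k$ is MSO-definable, and MSO satisfiability is decidable over labeled graphs of tree-width at most $k$~\cite{CE}.
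\end{enumerate}

\subsection{Layouts and Verifiers}

It is convenient to place all events on a single line.

\begin{definition}
A \emph{layout} is a finite linearly ordered set of labeled vertices, with a list of \emph{pages}. A page is a set of \emph{arcs} $(x,y)$ with source $x$ and target $y\ne x$. It is of one of two kinds:
\begin{itemize}
\item \emph{monotone}: any two arcs $(x,y)$, $(x',y')$ satisfy $x<x'\Leftrightarrow y<y'$;
\item \emph{nested}: the arcs are pairwise disjoint, each has $x<y$, and no two have $x<x'<y<y'$.
\end{itemize}
A \emph{gap} is a pair of consecutive vertices. The \emph{edges} of the layout are its gaps and its arcs. An arc \emph{spans} a gap if its endpoints lie on different sides of that gap.
\end{definition}

The layout of a behavior lists the processes one after another in a fixed order. Each queue gives a monotone page, and each stack a nested page. This only adds fewer than $|P|$ edges, so the tree-width grows by less than $|P|$.

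A \emph{verifier} works on layouts with a fixed label alphabet and a fixed list of page kinds. It guesses additional labels, from a finite set, on vertices and edges. At each vertex it checks a condition that depends on the labels of the vertex, and on the presence, page, direction and labels of the incident edges. It accepts if some guess passes all checks. In particular, a verifier can run a finite automaton along the line.

\begin{lemma}\label{lem:system}
From a verifier one can compute a system that accepts exactly the behaviors whose layouts the verifier accepts.
\end{lemma}

\begin{proof}
Gap labels are kept in control states, and arc labels are written as messages. Each process remembers what it guessed for the gap before its first event. The set $F$ checks that the guesses of consecutive non-empty processes fit together, and that no gap was guessed at either end of the line.

A writer also guesses whether its write will be matched. If not, it writes a message $\bot$ that no transition reads. It remains to ensure that all other messages are read. For a queue, the writer flags the last of them, and $F$ requires that it has been read if there is one. For a stack, the process keeps a bit that tells whether the stack holds a message other than $\bot$. It pushes the old bit along with each such message and restores it when popping. The set $F$ requires the bit to be $0$.
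\end{proof}

\begin{lemma}\label{lem:cuts}
Given a set of arcs and a set of gaps, a verifier can check that none of these arcs spans any of these gaps.
\end{lemma}

\begin{proof}
The given gaps cut the line into segments. We treat each page separately, and consider only the given arcs.

On a monotone page, require that each segment containing an endpoint contains both a source and a target. Flag the last source and the last target of each such segment. Require that an arc has a flagged source if and only if it has a flagged target. These conditions hold if no arc leaves its segment. Conversely, they force the $i$-th flagged source to be matched with the $i$-th flagged target, which lies in the same segment. By monotonicity, every arc then stays in its segment.

On a nested page, guess a set of flagged arcs, and run the following \emph{stack test} on each segment $J$. A bit $b$ is $0$ at the start of $J$, and must be $0$ at its end. At a source, the arc must be flagged if and only if $b=0$, and $b$ becomes $1$. At a target, $b$ must be $1$, and it becomes $0$ if the arc is flagged. A target always closes the most recently opened arc that is still open. Hence, by induction, $b=1$ if and only if some arc opened in $J$ is still open, and exactly the oldest of these arcs is flagged. So the test succeeds only if no arc has exactly one endpoint in $J$. Conversely, if there is no such arc, the test succeeds when the outermost arcs inside $J$ are flagged.
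\end{proof}

A \emph{drawing of load $c$} of a graph $G'$ in a graph $G$ places the vertices of a simple subdivision of $G'$ in distinct \emph{slots} $(v,i)\in V(G)\times\{1,\dots,c\}$. Adjacent vertices must be placed over equal or adjacent vertices of $G$. Each edge of $G'$ thus becomes a sequence of slots, called a \emph{wire}. Replacing each vertex of a bag by its slots shows that
\begin{equation}\label{eq:load}
\tw(G')+1\le c\,(\tw(G)+1).
\end{equation}
A verifier can guess a drawing of bounded load, by recording at each slot its role and its neighbors. Every locally consistent guess defines some graph $G'$; we ignore cycles that consist of subdivision vertices only. The verifier can pass labels along wires, and so perform local checks on $G'$. However, it does not see where a guessed wire ends.

\section{Classes with Decidable State Reachability}\label{sec:main}

Our main result is the following.

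\begin{theorem}\label{thm:main}
Let $\Cc$ be any class of behaviors.
\begin{enumerate}[\rm(1)]
\item State reachability over $\Cc$ is decidable if and only if MSO satisfiability over $\Cc$ is decidable. In that case $\Cc$ has bounded tree-width.
\item If $\Cc$ is MSO-definable, then state reachability over $\Cc$ is decidable if and only if $\Cc$ has bounded tree-width.
\end{enumerate}
\end{theorem}

It follows from two theorems that do not mention $\Cc$.

\begin{theorem}\label{thm:large}
From a two-counter machine $\Mm$ one can compute a system $\Ss_\Mm$ with the following property. If $\Mm$ does not halt, then $L(\Ss_\Mm)=\emptyset$. If $\Mm$ halts, then there is a $k$ such that $L(\Ss_\Mm)$ contains every behavior of tree-width at least $k$.
\end{theorem}

\begin{theorem}\label{thm:buchi}
Fix $k$. From an MSO sentence $\varphi$ one can compute a system that accepts exactly the behaviors that satisfy $\varphi$ and have tree-width at most $k$.
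\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reachability reduces to MSO satisfiability, because $L(\Ss)$ is effectively MSO-definable. If $\Cc$ has unbounded tree-width, then $L(\Ss_\Mm)$ meets $\Cc$ if and only if $\Mm$ halts. Both problems are then undecidable~\cite{Minsky}. If $\Cc$ has bounded tree-width, Theorem~\ref{thm:buchi} reduces MSO satisfiability over $\Cc$ to reachability over $\Cc$. This proves~(1). The remaining implication of~(2) is the known one~\cite{MP,BG}. It follows from~(T3), since being a behavior is MSO-definable.
\end{proof}

We prove Theorem~\ref{thm:large} in this section. The verifier will not look for a grid. It certifies a numbering of part of the layout by levels, and represents counter values by flows across these levels. We first find a structure that can carry such a simulation.

\subsection{Conduits}

\begin{definition}
A \emph{scaffold of length $n\ge3$} in a layout consists of lanes and links.
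\begin{itemize}
\item The \emph{lanes} are disjoint intervals. Each is divided into $n$ non-empty intervals, called \emph{cells}, which are numbered $1,\dots,n$ from left to right or from right to left.
\item A \emph{link} from a lane $L$ to another lane $L'$ is a set of $n$ arcs of one page, called \emph{ticks}. The $t$-th tick goes from cell $t$ of $L$ to cell $t$ of $L'$.
\end{itemize}
There is at most one link for each page and each ordered pair of lanes, and the links must connect all the lanes.
\end{definition}

The \emph{level} of a vertex in a lane is the number of its cell. The levels $2,\dots,n-1$ are \emph{inner}. An edge is \emph{short} if its endpoints have levels that differ by at most one, and either it stays in one lane, or it is an arc with the same page, source lane and target lane as some link. A scaffold is \emph{closed} if every edge with an endpoint at an inner level is short. This holds automatically for gaps.

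A \emph{conduit of width $w$} is a scaffold together with $w$ vertex-disjoint paths from level $2$ to level $n-1$ that use only short edges and inner levels.

The following is immediate from the definition of pages.

\begin{fact}\label{fact:between}
Consider two arcs of one page that go from an interval $L$ to an interval $L'$, where $L\cap L'=\emptyset$ if the page is nested. Let $I$ be the set of vertices strictly between their sources, and $I'$ the set strictly between their targets. If the page is monotone, an arc of this page has its source in $I$ if and only if it has its target in $I'$. If the page is nested, an arc of this page with one endpoint in $I\cup I'$ has both endpoints there.
\end{fact}

Apply this to ticks $1$ and $3$ of one link, and to tick $2$ of another. It shows that, on a given page, a lane is the source of at most one link and the target of at most one link. On a nested page it cannot be both.

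To \emph{coarsen} a scaffold, choose $t_0<t_1<\dots<t_h$ and merge the levels in $(t_{i-1},t_i]$ into a new level~$i$. Discard the other cells, and keep one tick of each link in each new level.

\begin{lemma}\label{lem:grow}
For all $p,m$ and $n\ge 3$ there is an $N$ with the following property. In a layout with $p$ pages, every scaffold with $m$ lanes and length $N$ has a coarsening of length $n$ that can be made closed by adding links, or extended to a scaffold with $m+1$ lanes.
\end{lemma}

\begin{proof}
Color a quadruple $a<b<c<d$ in $\{0,\dots,N\}$ red if some arc has one endpoint with level in $(b,c]$, while its other endpoint is outside the lanes or has a level outside $(a,d]$. Otherwise color it blue. By Ramsey's theorem there are $t_0<\dots<t_h$ whose quadruples all have the same color, with $h$ as large as we wish. Coarsen accordingly.

Suppose that the color is red. For $1<i<h$, the quadruple $(t_0,t_{i-1},t_i,t_h)$ gives an arc between level $i$ and a vertex outside the new lanes. The complement of these lanes consists of at most $m+1$ intervals. If $h$ is large, then $n$ of these arcs have the same page, direction, lane and complementary interval $J$. Since they lie on one page, their endpoints in $J$ appear in the order of their levels, or in the reverse order. Divide $J$ into $n$ cells that contain one endpoint each. Coarsen the scaffold so that each level contains one of the opposite endpoints. Then $J$ is a new lane, and the $n$ arcs form a link.

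Suppose that the color is blue. The quadruple $(t_{i-2},t_{i-1},t_i,t_{i+1})$ shows that an arc with an endpoint at an inner level $i$ has its other endpoint at level $i-1$, $i$ or $i+1$. Coarsening preserves this property. Now consider in turn each page and each ordered pair of distinct lanes that has no link, and call the corresponding arcs \emph{bad}. Suppose that the current length is $s(s+2)$.
\begin{itemize}
\item If some $s$ consecutive levels contain no endpoint of a bad arc, keep only these levels.
\item Otherwise, divide the levels into $s$ groups of $s+2$ consecutive levels. The middle $s$ levels of each group contain an endpoint of a bad arc, and this arc lies within the group. Merge each group into one level, and add these arcs as a link.
\end{itemize}
In both cases the new length is $s$. There are at most $pm^2$ such steps, so for large $h$ we end with a closed scaffold of length $n$.
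\end{proof}

\begin{proposition}\label{prop:conduit}
For all $p,w$ and $n\ge3$, every layout with $p$ pages and sufficiently large tree-width contains a conduit of width $w$ and length $n$.
\end{proposition}

\begin{proof}
By (T2) there is a well-linked set $X$ as large as we wish. Take the whole line as a single lane, with one vertex of $X$ in each cell. Apply Lemma~\ref{lem:grow} at most $w-1$ times. We obtain a scaffold of length $2n+4w$ in which every level meets $X$, and which has $w$ lanes or is closed.

If it has $w$ lanes, we keep $n$ levels and use the lanes as paths.

If it is closed, let $X_1$ contain one vertex of $X$ from each of the levels $n+1,\dots,n+2w$. Let $X_2$ contain one from each of the last $2w$ levels. There are $2w$ disjoint paths from $X_1$ to $X_2$. While such a path is at an inner level, its next edge is short. So it reaches level $1$ or level $2n+2w$ by short edges. It therefore crosses the levels $1,\dots,n$, or the levels $n+2w+1,\dots,2n+2w$. One of these two ranges is crossed by $w$ paths. We keep this range and suitable subpaths.
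\end{proof}

\subsection{Simulating Counters}

Let $A=\{\inc_i,\dec_i,\zero_i\mid i=1,2,3\}$. The \emph{value} of counter $i$ after a word over $A$ is the number of letters $\inc_i$ minus the number of letters $\dec_i$. A word is \emph{valid} if counter $i$ has value $0$ at every occurrence of $\zero_i$. It is \emph{proper} if no value is ever negative, and all values are $0$ at the end.

Given a two-counter machine $\Mm$, started with zero counters, we define a regular language $R\subseteq A^+$. Take the instruction sequences along the paths of its control graph from the initial state to the halting state. Prepend $\zero_3$, append $\dec_1^*\dec_2^*$, and insert
\[
(\dec_i\,\inc_3)^*\ \zero_i\ (\dec_3\,\inc_i)^*\ \zero_3
\]
after each decrement of counter $i$ by $\Mm$. In a valid word this factor forces counter $i$ to be non-negative, and restores its value. Hence $\Mm$ halts if $R$ contains a valid word. Conversely, if $\Mm$ halts, then $R$ contains a valid proper word.

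\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Lemma~\ref{lem:system} it suffices to give a verifier. It guesses disjoint intervals, again called lanes, divides them into cells, and labels each cell with a letter of $A\cup\{\lm,\rmk\}$. It then does the following.
\begin{enumerate}[(V1)]
\item It checks that each lane spells a word of $\lm A^+\rmk$, from left to right or from right to left. The \emph{level} of a cell is its position in this word. It chooses exactly one lane as the \emph{master}, and checks that the word of the master is in $\lm R\rmk$.
\item It guesses arcs called ticks, each joining two cells with the same letter. On each page, a lane must contain either no tick source or exactly one per cell. The same holds for tick targets. On a nested page, a lane must not contain both.
\item It guesses sets of arcs $E_0$ and $E_1$. Using Lemma~\ref{lem:cuts}, it checks that no arc of $E_b$ spans the border of a lane, or the border between two cells of levels $t$ and $t+1$ with $t\equiv b\pmod 2$. The following edges are called \emph{usable}: the gaps inside a lane, the arcs of $E_0\cup E_1$ inside a lane, and every arc whose source lies in a cell that has a letter of $A$ and contains a tick source of the same page.
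\item For each counter $i$, it guesses a flow $f_i$ with values in $\{-2,\dots,2\}$ on the edges. This flow must vanish on edges that are not usable, and on edges with an endpoint in a cell labeled $\zero_i$. Its net outflow must be $1$ at the first vertex of each master cell labeled $\inc_i$, $-1$ at the first vertex of each master cell labeled $\dec_i$, and $0$ at all other vertices.
\end{enumerate}

\emph{Suppose that the verifier accepts some layout.} We claim that the ticks that leave a lane on a given page all enter a single lane, and preserve levels. The set $W=\lm A^+\rmk\cup\rmk A^+\lm$ is closed under reversal, and no word of $W$ is a proper prefix of another. On a monotone page, the tick sources and the tick targets spell the same word from left to right. The lanes factorize this word over $W$ in both cases, and the two factorizations must agree. On a nested page, the ticks behave as a stack when we scan the line. Each lane with ticks pushes a word of $W$ or pops a word of $W$. By induction, each popping lane pops exactly what one lane has pushed. So on both kinds of page, the ticks match the cells of two lanes bijectively, in the same or in the opposite order. They match $\lm$ with $\lm$, which proves the claim.

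Let $K$ be the union of the lanes connected to the master by ticks. These lanes all spell the same word. By (V3) and Fact~\ref{fact:between}, a usable edge with an endpoint in $K$ stays in $K$, and changes the level by at most one.

Let $t$ be a level of the master labeled $\zero_i$, and let $K_t$ be the set of vertices of $K$ of level less than $t$. Every usable edge with exactly one endpoint in $K_t$ has its other endpoint at level $t$, so $f_i$ vanishes on it. The net outflow of $K_t$ is therefore $0$. By (V4), this outflow is the value of counter $i$ at level $t$. So $R$ contains a valid word, and $\Mm$ halts.

\emph{Suppose that $\Mm$ halts}, and let $u\in R$ be valid and proper. By Proposition~\ref{prop:conduit}, the layout of any behavior of large enough tree-width contains a conduit of width $|u|$ and length $|u|+2$. Label its levels by $\lm u\rmk$, and choose any lane as the master. Then (V1) holds, and (V2) holds by the observation after Fact~\ref{fact:between}. Each short arc inside a lane can be put in $E_0$ or in $E_1$. All short edges between inner levels are then usable. In particular, each inner level is connected by usable edges.

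Consider a level $a$ at which counter $i$ rises from $j-1$ to $j$. Let $b$ be the next level at which it drops back to $j-1$. No level in $[a,b]$ is labeled $\zero_i$. The $j$-th path of the conduit has a subpath from level $a$ to level $b$ that stays within $[a,b]$. We send one unit of $f_i$ from the master to this subpath inside level $a$, then along the subpath, and back to the master inside level~$b$. For a fixed $i$, the subpaths used are disjoint, and each level contains at most one connecting path. Each edge thus carries at most two units, and (V4) holds.
\end{proof}

\section{Certifying that Wires Close}\label{sec:wires}

To prove Theorem~\ref{thm:buchi}, a verifier must be able to check where its wires end. We obtain this from a statement about connected components.

A \emph{block} of a layout is a connected component of the graph formed by its arcs alone. In this section some vertices are \emph{marked}, and a layout is \emph{separated} if each block has at most one marked vertex. A set of layouts is \emph{certifiable} if some verifier accepts all its members and accepts only separated layouts. The second requirement concerns all layouts, whatever their tree-width.

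\begin{proposition}\label{prop:sep}
For every $k$ and every list of page kinds, the set of separated layouts of tree-width at most $k$ is certifiable.
\end{proposition}

The set of layouts with at most one marked vertex is clearly certifiable, and so is a finite union of certifiable sets. We give three further operations that preserve certifiability. We then show that a bounded number of them suffices to take all blocks apart.

\subsection{Coloring, Nesting and Folding}

If $U$ is a union of blocks of a layout $H$, we write $H[U]$ for the layout induced on $U$. It is a minor of $H$, so its tree-width is no larger. In the next three lemmas, $\Kk$ is a certifiable set and $\Vv$ is a verifier for it.

\begin{lemma}[Coloring]\label{lem:color}
Fix $c$. The layouts whose blocks can be colored with $c$ colors, so that each non-empty color class induces a layout in $\Kk$, form a certifiable set.
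\end{lemma}

\begin{proof}
Guess a coloring of the vertices in which the endpoints of each arc have the same color. Run $\Vv$ on each class, passing its gap labels over the vertices of other colors.
\end{proof}

Two disjoint sets of vertices \emph{cross} if there are $x<y<x'<y'$ with $x,x'$ in one set and $y,y'$ in the other. A layout is \emph{covered} if each of its gaps is spanned by an arc.

\begin{lemma}[Nesting]\label{lem:nest}
The layouts $H$ that can be partitioned into pairwise non-crossing unions of blocks $U$, with each $H[U]$ covered and in $\Kk$, form a certifiable set.
\end{lemma}

\begin{proof}
The parts may be nested to any depth, so we cannot pass the gap labels of all enclosing parts along the line. Instead, each part will carry a pair of labels across itself on two edge-disjoint paths.

First, for each monotone page, the verifier tags some vertices as \emph{left-free} or \emph{right-free}. This asserts that no arc of that page spans the gap to the left, or to the right, of the vertex. The tags are checked by Lemma~\ref{lem:cuts}.

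Let $\Vv'$ be a verifier that does the following on a tagged layout.
\begin{enumerate}[(a)]
\item It runs $\Vv$.
\item On each nested page, it runs the stack test of Lemma~\ref{lem:cuts} on the whole line. On each monotone page, it checks that the leftmost endpoint is left-free and the rightmost endpoint is right-free.
\item It guesses edge-disjoint directed paths $\pi_1,\pi_2$ from the first vertex to the last. It checks this through in-degrees and out-degrees; additional cycles do no harm.
\end{enumerate}
Let $Q$ consist of the gap labels of $\Vv'$ and a new symbol $\bot$.

The new verifier guesses which vertices are \emph{opening} and which are \emph{closing}; a vertex may be both. It labels each gap with a pair $(q,s)\in Q^2$. We imagine an extra gap labeled $(\bot,\bot)$ at each end of the line. At each vertex, it checks the condition of $\Vv'$ on the components $q$. Here an opening vertex is treated as having no gap on its left, and a closing vertex as having none on its right.

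In addition, each path $\pi_i$ carries a value in $Q$ that is constant along the path. This value is stored in an extra label on arcs, and in the component $s$ on gaps. At an opening vertex, the pair of values of $\pi_1$ and $\pi_2$ must equal the label of the gap on the left. At a closing vertex, it must equal the label of the gap on the right.

We show by induction on the number of vertices that a layout with such a labeling and with truthful tags is separated. Since $\bot$ is not a label of $\Vv'$, the first vertex is opening and the last is closing. Let $v$ be the leftmost closing vertex, let $u\le v$ be the rightmost opening vertex up to $v$, and let $J=[u,v]$. By~(b), no arc has exactly one endpoint in $J$. So $\Vv'$ accepts $H[J]$, which is separated by~(a). By~(c), the gaps on the two sides of $J$ have the same label. We delete $J$ and merge these two gaps. The labeling stays correct and the tags stay truthful, so the induction hypothesis applies.

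Conversely, take a partition as in the statement, and set all truthful tags. We first check that $\Vv'$ accepts each $H[U]$. A covered layout has no bridge, so the paths in~(c) exist by Menger's theorem. For~(b), let $e$ be an arc of a monotone page that contains the leftmost endpoint $x$ of this page in $U$. An arc of the same page that spans the gap left of $x$ would belong to another part. As parts do not cross, it would strictly enclose $e$, which is impossible on a monotone page. So $x$ is left-free, and the other side is symmetric.

Let the first and last vertex of each part be opening and closing. The convex hulls of the parts are nested or disjoint, and a part nested in $U$ lies within one gap of $H[U]$. Each gap of $H$ receives the label of the gap of the innermost part that contains it, or $(\bot,\bot)$ if there is none. These labels are defined from the outside inwards. The two gaps adjacent to the hull of $U$ have the same label. The paths of $H[U]$ carry its two components, and this defines the components $s$ on the gaps of $H[U]$, with $s=\bot$ on gaps that neither path uses.
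\end{proof}

Let $g$ be a gap of $H$, with left side $L$ and right side $R$. Choose a non-empty set of arcs of one page that span $g$, and call them \emph{rungs}. Let $\ell_1<\dots<\ell_n$ be their endpoints in $L$, and $r_1,\dots,r_n$ the corresponding endpoints in $R$. The $r_i$ increase if the page is monotone. They decrease if it is nested, and in that case we reverse the order of $R$. Write $L=L_0L_1\cdots L_n$ and $R=R_0R_1\cdots R_n$, where $L_i$ starts at $\ell_i$ and $R_i$ starts at $r_i$ for $i\ge1$. The \emph{folding} of $H$ along these rungs has the same vertices and arcs, in the order
\[
L_0\,R_0\,L_1\,R_1\cdots L_n\,R_n .
\]

Its pages are obtained by splitting each page of $H$. The arcs inside $L$ form a page of the same kind, and so do those inside $R$; we reorient nested arcs from left to right when needed. The arcs from $L$ to $R$ form a partial injection that preserves or reverses the new order, depending only on the kinds of the two pages involved. If it preserves the order, it is a monotone page. If it reverses the order, any two of these arcs span a common gap of the new order. So they all span a common gap $g'$. They then form two nested pages, according to the direction in which they cross $g'$. The arcs from $R$ to $L$ are treated in the same way. We pad with empty pages to obtain a fixed list of kinds.

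\begin{lemma}[Folding]\label{lem:fold}
The layouts that have a folding in $\Kk$ form a certifiable set. Moreover, the tree-width of a folding of $H$ is bounded in terms of $\tw(H)$ and the number of pages.
\end{lemma}

\begin{proof}
The verifier guesses $g$ and the rungs. It draws the gaps of the folding by a fixed rule. Gaps inside $L_i$ or $R_i$ are gaps of $H$. From the end of $L_i$ with $i\ge1$, walk back to $\ell_i$ and cross the rung. From the end of $R_i$ with $i<n$, step to $r_{i+1}$ and cross the rung. From the end of $L_0$, step to $\ell_1$; if $R_0$ is not empty, cross the rung and walk to the start of $R_0$.

This drawing has bounded load, which gives the second claim by~\eqref{eq:load}. The rule is local and deterministic, so the verifier can check that it is followed. The verifier then guesses the gaps $g'$ on the new line, and checks that the relevant arcs span them. It now knows the pages of the folding, and runs $\Vv$. Folding does not change the blocks, so only separated layouts are accepted.
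\end{proof}

\subsection{Taking the Blocks Apart}

We say that a block \emph{straddles} a gap if it has vertices on both sides of it.

\begin{lemma}\label{lem:pillars}
For every $k$ there is a $c$ with the following property. In a layout of tree-width at most $k$, the blocks with at least two vertices can be partitioned into groups, and the groups colored with $c$ colors, so that
\begin{enumerate}[\rm(i)]
\item the blocks of each group straddle a common gap, and
\item the vertex sets of two groups of the same color do not cross.
\end{enumerate}
\end{lemma}

\begin{proof}
We split the line recursively into a binary tree of intervals, whose leaves are single vertices. The group of an inner node $I$ consists of the blocks that are contained in $I$ but in neither child. This gives~(i). We say that a node \emph{touches} an interval if its group has a vertex in that interval.

Let $q=2k+3$. Choose $D$ so large that $q+h\le D$, where $h=\lceil\log_2(qD^q)\rceil$. We build the tree so that each node is touched by at most $2D$ of its proper ancestors.

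Suppose that a node $I$ with at least two vertices is touched by at most $D$ proper ancestors, as the root is. Cut $I$ from left to right into pieces, each of which is a shortest interval touched by $q$ of these ancestors. The last piece may be touched by fewer.

We claim that there are at most $qD^q$ pieces. Otherwise, some $q$ pieces are touched by the same $q$ ancestors. For each of these ancestors, form the union of its group with its child that does not contain $I$. This set is connected, because every block of the group meets that child. It meets each of the $q$ pieces. The groups are disjoint, and so are these children, so each vertex lies in at most two of the sets. By~(T1) the tree-width is at least $q/2-1>k$, a contradiction.

If there is only one piece, cut it in two anywhere. Now split $I$ into its pieces by a binary tree of depth at most $h$. Each new node is touched by at most $D+h\le2D$ proper ancestors. Each piece is touched by at most $q+h\le D$, so we can continue with the pieces.

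Finally, color the nodes from the root downwards with $2D+1$ colors, so that each node differs from the proper ancestors that touch it. Of two groups with the same color, one lies in an interval that the other avoids. This gives~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $\Kk_j$ be the set of layouts $H$ that are obtained from some separated layout $G$ of tree-width at most $k$ by exactly $j$ foldings and any number of restrictions to unions of blocks, and that admit the following structure.
\begin{enumerate}[({S}1)]
\item The vertices of $H$ are partitioned into at most $2^j$ \emph{strands}, which lie in pairwise disjoint intervals of $G$. On each strand, the order of $H$ is the order of $G$ or its reverse.
\item Some arcs of $H$ are designated as rungs, and each gap of $H$ is spanned by fewer than $2^j$ of them.
\item Every block $B$ satisfies $a(B)^2-b(B)\ge j$. Here $a(B)$ is the number of strands that $B$ meets, and $b(B)$ is the number of components of the graph that the rungs of $B$ form on these strands.
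\end{enumerate}
The set $\Kk_j$ is closed under restriction to unions of blocks. By Lemma~\ref{lem:fold} it has bounded tree-width. With one strand and no rungs we have $G\in\Kk_0$. So it suffices to show that $\Kk_j$ is certifiable, by downward induction from $j=(k+1)^2$.

For $j=(k+1)^2$, every block meets at least $k+2$ strands. If $k+2$ blocks met the same set of strands, then (T1) would give $\tw(G)\ge k+1$. So the number of blocks is bounded. We give each its own color and apply Lemma~\ref{lem:color}.

Now suppose that $\Kk_{j+1}$ is certifiable, and apply Lemma~\ref{lem:pillars} to $H\in\Kk_j$. Each group induces a covered layout, since the blocks of its first and last vertex straddle a common gap. Each block with one vertex forms a further group, and these share one further color. By Lemmas~\ref{lem:color} and~\ref{lem:nest}, it remains to certify those $H\in\Kk_j$ in which all blocks straddle a common gap $g$.

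Fewer than $2^j$ blocks have a rung that spans $g$. Each of them gets a color of its own. In every other block we choose an arc that spans $g$, and color the block by the page of this arc. Fold each of these color classes along its chosen arcs. By Lemmas~\ref{lem:color} and~\ref{lem:fold}, it suffices to show that the result is in $\Kk_{j+1}$.

The gap $g$ cuts each strand into at most two new strands, and these satisfy (S1). Add the chosen arcs to the rungs. No old rung spans $g$. A gap of the folding is therefore spanned by at most $2^j-1$ old rungs from each side of $g$, and by at most one new rung. This gives (S2).

For (S3), consider a block $B$. If $B$ meets both parts of some old strand, then $a(B)$ increases. Since $1\le b(B)\le a(B)$ always holds, so does $a(B)^2-b(B)$. Otherwise $a(B)$ is unchanged, and in each old strand $B$ lies on one side of $g$. The old rungs of $B$ join strands on the same side, while its new rung joins the two sides. So $b(B)$ decreases.
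\end{proof}

\begin{corollary}\label{cor:close}
Fix $k$ and $c$. Consider layouts given with a drawing of load $c$ of a permutation, that is, of a directed graph with all in-degrees and out-degrees equal to one. There is a verifier that accepts only if the permutation is the identity, and that accepts whenever it is the identity and the layout has tree-width at most $k$.
\end{corollary}

\begin{proof}
Order all slots lexicographically, and take the steps of the wires as arcs. Sort the steps from a slot $(v,i)$ to a slot $(v',i')$ by the pair $(i,i')$ and by how $v'$ is reached from $v$. The steps that follow a given page in a given direction form a page of the same kind, up to orientation. The steps that follow gaps in a given direction, or that stay at a vertex, form a monotone page.

We obtain a layout with a bounded number of pages, on which a verifier can be simulated directly. Its tree-width is bounded as in~\eqref{eq:load}. Mark the slots that hold the elements being permuted. This layout is separated if and only if every cycle of the permutation has one element. Now apply Proposition~\ref{prop:sep}.
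\end{proof}

\section{MSO on Bounded Tree-Width}\label{sec:buchi}

The verifier for Theorem~\ref{thm:buchi} will run a tree automaton on a tree that it draws in the layout. To find this tree we use two results of Boja\'nczyk and Pilipczuk, for which we recall their terminology.

A \emph{guidance system with $c$ colors} on a graph is a family of rooted subtrees, colored with $c$ colors so that trees of the same color are vertex-disjoint. It \emph{captures} a set $X$ if there is a vertex that lies, for each $v\in X$, in a tree with root $v$. In that case $|X|\le c$.

In a rooted tree decomposition, the \emph{adhesion} of a node is the intersection of its bag with the bag of its parent; it is empty at the root. The \emph{margin} is the rest of the bag. The \emph{component} of a node is the union of the margins in its subtree. The \emph{marginal graph} is the subgraph induced by the margin, with an edge added between any two of its vertices that lie in the adhesion of a common child. In a \emph{sane} decomposition, each margin is non-empty, each component is connected, and each vertex of an adhesion has a neighbor in the component of that node. All marginal graphs are then connected.

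The following is proved in~\cite[Sections~4 and~5]{BP}; see also~\cite[Lemmas~4.4 and~4.5]{CKM}. There is a function $f$ such that:
\begin{enumerate}[(BP1)]
\item Every graph of tree-width at most $k$ has a sane tree decomposition whose marginal graphs have path-width at most $2k+1$, and whose adhesions are all captured by one guidance system with $f(k)$ colors.
\item Every graph of path-width at most $k$ has a tree decomposition whose bags are all captured by one guidance system with $f(k)$ colors.
\end{enumerate}

\begin{lemma}\label{lem:tree}
For all $k,\Delta$ there is a $c$ with the following property. For every connected graph $G$ of tree-width at most $k$ and degree at most $\Delta$, there is a tree $T$ on $V(G)$ such that $T$ has a drawing in $G$ and $G$ has a drawing in $T$. Both drawings have load $c$, and place each vertex over itself.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $k$ and $\Delta$. For graphs on the same vertices, write $G'\preceq G$ if there are sets $R_v\ni v$ such that each $R_v$ is connected in $G$, each vertex lies in boundedly many $R_v$, and $R_u\cup R_v$ is connected in $G$ for every edge $uv$ of $G'$. This relation is transitive, and the bounds multiply. Suppose that $G'$ is obtained from $G$ by turning into cliques some sets captured by a guidance system with boundedly many colors. Then $G'\preceq G$: let $R_v$ consist of $v$ and all trees with root $v$.

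Take the decomposition from (BP1), and turn its adhesions into cliques. This gives $G_1\preceq G$. The marginal graphs are disjoint subgraphs of $G_1$. Apply (BP2) to each of them, and turn the resulting bags into cliques. This gives $G_2\preceq G_1$. Let $G_3$ be obtained from $G_2$ by joining the adhesion of each node completely to its margin.

We check that $G_3\preceq G_2$. A vertex $v$ in the adhesion of a node $x$ has a neighbor in the margin of $x$, or in the component of a child $y$. In the second case $v$ is in the adhesion of $y$. That adhesion meets the margin of $x$, because the component of $x$ is connected. In both cases $v$ has a neighbor in the margin of $x$ in the graph $G_1$. So we can let $R_v$ consist of $v$ and the margins of all nodes whose adhesion contains $v$.

Now replace each node $x$ by the decomposition of its marginal graph, with the adhesion of $x$ added to every bag. Attach the tree of each child $y$ to a bag that contains the adhesion of $y$. Such a bag exists, since this adhesion meets the marginal graph of $x$ in a clique. We obtain a tree decomposition of $G$ of bounded width, whose bags are cliques of $G_3\preceq G$.

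Root this decomposition, and let $\beta(v)$ be the topmost bag that contains $v$. Order the vertices by the depth of $\beta(v)$, breaking ties arbitrarily. The root of $T$ is the least vertex, and its subtrees are built recursively on the components that remain when it is deleted. Then each vertex has at most $\Delta$ children, and each edge of $G$ joins an ancestor and a descendant in $T$.

Let $D_v$ be the set of descendants of $v$, including $v$. It is connected and its least vertex is $v$. So every bag that meets $D_v$ lies in the subtree of $\beta(v)$. A neighbor of $D_v$ outside $D_v$ precedes $v$ and occurs in such a bag, so it belongs to $\beta(v)$.

In particular, the parent $u$ of $v$ belongs to $\beta(v)$. So $uv$ is an edge of $G_3$, and we draw it along a path in $R_u\cup R_v$, using the sets that witness $G_3\preceq G$. As $T$ has bounded degree, the load is bounded. Conversely, we draw each edge of $G$ along its path in $T$. This path visits $v$ only if the edge has an endpoint in $\beta(v)$, so this load is bounded too.
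\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buchi}]
By (T3) we may assume that $\varphi$ implies tree-width at most $k$. By Lemma~\ref{lem:system}, it suffices to give a verifier that accepts the layout $H$ of a behavior if and only if the behavior satisfies $\varphi$. The layout $H$ is connected, and its degree is at most $3$. Let $c$ be given by Lemma~\ref{lem:tree} for tree-width $k+|P|$. The verifier has four steps.
\begin{enumerate}[(1)]
\item It guesses a drawing of load $c$ in $H$ of a directed graph $T$ on $V(H)$. Exactly one vertex has no outgoing edge in $T$, and all others have one.
\item It guesses a drawing of load $c$ in $T$ of a directed graph $H'$ on $V(H)$. Each edge of $H'$ has a \emph{type}, which is ``gap'' or a page. For each type, each vertex must have the same in-degree and out-degree in $H'$ as in $H$. In both drawings, each vertex is placed over itself. Together they give a drawing of $H'$ in $H$ of bounded load.
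\item It checks that $H'=H$, as follows. Given an edge $e$ of $H$, follow the edge of $H'$ that has the same source and type. Let $\sigma(e)$ be the edge of $H$ of this type that enters the vertex reached. Then $\sigma$ is a permutation of the edges of $H$, and it is the identity if and only if $H'=H$. Place each edge over its source, and extend each wire of $H'$ backwards along $\sigma(e)$. This is a drawing of $\sigma$ of bounded load, to which the verifier applies Corollary~\ref{cor:close}.
\item It guesses an accepting run on $T$ of the tree automaton defined below, and checks its transitions along the wires of $T$.
\end{enumerate}
Suppose that the first three steps succeed. Then $H$ is drawn in $T$. Since $H$ is connected, so is $T$. As $T$ has one edge fewer than it has vertices, it is a rooted tree. Its degree is bounded, and the drawing in~(1) provides a numbering of the children of each vertex.

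Label each vertex of $T$ by its event label and by the local description of the drawing in~(2). An MSO formula over this labeled tree can follow wires. It can therefore define the edges of $H'=H$, and from these the edges of the behavior. So $\varphi$ translates effectively into an MSO sentence over the labeled tree, and then into a tree automaton~\cite{TW}. This is the automaton of step~(4). Hence every accepted behavior satisfies $\varphi$.

Conversely, if the behavior satisfies $\varphi$, then $\tw(H)\le k+|P|$. Lemma~\ref{lem:tree} provides guesses for (1) and (2) with $H'=H$. Steps (3) and (4) then succeed.
\end{proof}

\section{Conclusion}

\noindent{\it Applications.\ }
Theorem~\ref{thm:large} limits every under-approximate analysis, however it is designed. Consider any algorithm that always terminates, and that reports a system only if the system has an accepting run. Then some system is not reported, although it accepts every behavior of sufficiently large tree-width. Otherwise, running the algorithm on $\Ss_\Mm$ would decide whether $\Mm$ halts.

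Theorem~\ref{thm:main} turns any decision procedure for reachability over a class into one for MSO model checking over that class. For instance, take a typed topology that is shown decidable in~\cite[Section~2]{HLMS}, and the behaviors of the eager runs that respect it. From decidability alone, this class has bounded tree-width and decidable MSO satisfiability.

By Theorem~\ref{thm:buchi}, a set of behaviors of bounded tree-width is the language of a system if and only if it is MSO-definable. So systems can be complemented relative to any class of bounded tree-width. Moreover, every MSO-definable class with decidable reachability is itself the language of a system, which uses no additional messages or stack operations.

\medskip\noindent{\it Summary.\ }
For stacks and reliable queues over a fixed architecture, reachability and MSO satisfiability are decidable over the same classes of behaviors. Among MSO-definable classes, these are the classes of bounded tree-width. On them, systems and MSO define the same properties.

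\medskip\noindent{\it Outlook.\ }
We have not tried to optimize the tree-width needed in Theorem~\ref{thm:large}, or the size of the systems in Theorem~\ref{thm:buchi}. These systems are nondeterministic and use a global acceptance condition, and it would be useful to know for which classes this can be avoided. Both proofs rely on stores that are reliable and ordered. They do not cover lossy or unordered channels, where decidability has other sources.

\end{document}
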